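\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ws}{\mathcal{W}}
\newcommand{\qs}{\mathcal{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}

\title[SHARP BOUNDS FOR KINEMATIC COMPLEXITY]{SHARP BOUNDS FOR THE COMPLEXITY OF THE FORWARD KINEMATIC MAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The complexity of a forward kinematic map, introduced by Pave\v si\'c, is the least number of continuous rules needed to steer a robot arm from any configuration to any reachable pose. We replace his estimates for the basic spatial mechanisms by exact results. The complexities of arms with six revolute joints and six degrees of freedom are precisely $7,8,9,10$ and $11$, and for every $n\ge6$ the largest complexity of an arm with $n$ revolute joints is $n+5$. The universal joint has complexity $3$. The triple-roll wrist has complexity $4$, but it needs $5$ rules if their domains may not overlap.
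\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine how many continuous rules are needed to plan the motion of several kinds of robot arms. Consider an arm with $n$ revolute joints. Its configurations form a torus $T^n$, and the forward kinematic map $F\colon T^n\to\ws$ sends a configuration to the pose of the end-effector. The working space $\ws$ is the set of poses that can be reached. A query $(c,w)\in T^n\times\ws$ asks for a motion of the joints that starts at $c$ and brings the end-effector to $w$. The complexity $\cx(F)$, defined by Pave\v si\'c in \cite{P1}, is the least number of continuous rules that together answer all queries.

The conclusion of \cite{P1} is that the universal joint, the triple-roll wrist and the arms with six degrees of freedom (6-DOF arms) have complexity at least $4$. We give the optimal statement in each of the three cases. For the last one it reads as follows (Theorem \ref{thm:6dof}):
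\begin{center}
\begin{minipage}{120mm}
\emph{The complexity of a 6-DOF arm with six revolute joints lies between $7$ and $11$, and each of these five values occurs.}
\end{minipage}
\end{center}

\subsection{Prior work}

Farber \cite{F} introduced the topological complexity of a space and showed that it equals $n+1$ for $T^n$. Following a suggestion of Dranishnikov, Pave\v si\'c \cite{P1,P2} extended the notion to kinematic maps. For the universal joint he obtained $3\le\cx(F)\le5$ and argued that $\cx(F)\ge4$. For the wrist he obtained $4\le\cx(F)\le6$ and expected that $\cx(F)\ge5$. For 6-DOF arms he derived the lower bound $4$ from the cohomology of $SO(3)$. See \cite[Sections 4.3--4.5]{P1}.

In \cite{P3} he studied a variant $\TC(F)$, defined by filtrations of the query space. He proved that a map $f\colon X\to Y$ with a fibre contractible within $X$ satisfies $\TC(f)\ge\cat(X)$. The lower bound $7$ above is thus essentially his. His general upper bound \cite[Theorem 3.17]{P3} is $\TC(f)\le\cat(X)(\sec(f)+1)-1$, where $\sec(f)$ counts the partial sections needed to cover $Y$. For a 6-DOF arm, with $\sec(F)\le7$, this gives $55$.

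Other versions of the invariant are due to Murillo and Wu \cite{MW}, Scott \cite{Sc}, and Zapata and Gonz\'alez \cite{ZG}. They are defined by open covers or up to homotopy, and so they treat singular kinematic maps differently. To our knowledge the exact values of $\cx$ and $\TC$ were not known for any of the three mechanisms.

\subsection{Our contribution}

We prove the following.
\begin{enumerate}
\item The universal joint has $\cx(F)=\TC(F)=3$ (Theorem \ref{thm:uj}). This corrects the lower bound $4$ of \cite{P1}.
\item The triple-roll wrist has $\cx(F)=4$ and $\TC(F)=5$ (Theorem \ref{thm:wrist}). Pave\v si\'c's expectation is therefore false for $\cx$, but true when the domains of the rules have to be disjoint.
\item For every $n\ge6$, the maximum of $\cx(F)$ over all serial arms with $n$ revolute joints is $n+5$, and so is the maximum of $\TC(F)$ (Theorem \ref{thm:max}).
\item The complexities of 6-DOF arms form the set $\{7,8,9,10,11\}$ (Theorem \ref{thm:6dof}).
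\end{enumerate}

The upper bound $n+5$ comes from a dimension count, and the work lies in showing that it is attained. For this we prove a lower bound that adds a contribution from the singularities of $F$ to the category of the torus. It is a form of the Knaster--Kuratowski--Mazurkiewicz (KKM) theorem \cite{KKM}; for the relation between such theorems and category estimates see Karasev \cite{K}. For the wrist we use Schwarz's method of fibrewise joins \cite{S}, together with a local modification at the gimbal lock positions.

\subsection{Outline}

Section 2 fixes the definitions. Section 3 contains the general estimates, and Section 4 applies them to the mechanisms above. We write $T=\RR/2\pi\ZZ$, and $R_r(\theta)$ is the rotation by $\theta$ about the direction $r$. The simplex $\Delta^k$ has vertices $e_0,\dots,e_k$ and barycentric coordinates $x_0,\dots,x_k$.

\section{Complexity of a serial arm}

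Let $F\colon T^n\to\ws$ be a continuous surjection. A \emph{roadmap} on a set of queries $\qs\subseteq T^n\times\ws$ assigns to $(c,w)\in\qs$, continuously, a path from $c$ to $F^{-1}(w)$. Paths can be lifted to $\RR^n$ and then straightened. Hence $\qs$ has a roadmap if and only if there is a continuous map
$$\xi\colon\qs\to\RR^n\quad\text{with}\quad F(c+\xi(c,w))=w,$$
and we also call $\xi$ a roadmap.

As in \cite[Section 3]{P1}, $\cx(F)$ is the least number of Euclidean neighbourhood retracts (ENRs) that have roadmaps and cover $T^n\times\ws$. These sets may overlap. As in \cite{P3}, $\TC(F)$ is the least $m$ for which there are open sets $\emptyset=U_0\subseteq\dots\subseteq U_m=T^n\times\ws$ with a roadmap on each $U_i\setminus U_{i-1}$. A subset of a Euclidean space is an ENR exactly when it is locally closed and locally contractible \cite[IV.8]{D}. In particular, locally closed semialgebraic sets are ENRs.

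A partition into $m$ \emph{disjoint} ENRs $\qs_i$ with roadmaps gives $\TC(F)\le m$; see \cite[Section 2]{P3}. Indeed, the points that lie in at most $l$ of the closures $\overline{\qs_i}$ form an open set $U_l$, and each $\qs_i$ meets $U_l\setminus U_{l-1}$ in a relatively open set.

A \emph{serial arm} with $n$ revolute joints is a map
$$F(\theta_1,\dots,\theta_n)=A_1(\theta_1)\cdots A_n(\theta_n)\in SE(3),\qquad \ws=F(T^n),$$
where $A_i(\theta)$ is the rotation by $\theta$ about a fixed oriented line in $\RR^3$. It is a \emph{6-DOF arm} if $n=\dim\ws=6$. The initial angles of the first and last joints can be removed from the problem.

\begin{proposition}\label{prop:red}
Let $F$ be a serial arm with $n\ge2$, and let $B=T^{n-2}\times\ws$ be the set of queries with $c_1=c_n=0$. There is a homeomorphism $T^n\times\ws\cong T^2\times B$ under which every roadmap on $\qs\subseteq B$ gives a roadmap on $T^2\times\qs$.
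\end{proposition}
\begin{proof}
Send $(c,w)$ to $((c_1,c_n),(c',w'))$, where $c'=(0,c_2,\dots,c_{n-1},0)$ and $w'=A_1(-c_1)\,w\,A_n(-c_n)$. The equations $F(c+\xi)=w$ and $F(c'+\xi)=w'$ are equivalent.
\end{proof}

Our lower bounds use the following standard fact \cite[Th\'eor\`eme II.3.3.1]{G}.

\begin{lemma}\label{lem:ext}
Given a covering space of a metric space $X$, every continuous section over an arbitrary subset of $X$ extends to an open neighbourhood of that subset.
\end{lemma}

\section{Estimates of $\cx(F)$}

\subsection{Dimensional upper bound}

We apply the usual decomposition by skeleta to the reduced query space.

\begin{theorem}\label{thm:dim}
For a serial arm with $n\ge2$ joints, both $\cx(F)$ and $\TC(F)$ are at most $n-1+\dim\ws$, and hence at most $n+5$. The domains can be chosen disjoint.
\end{theorem}
\begin{proof}
The space $B$ is compact and semialgebraic. We use semialgebraic choice, cell decomposition and triangulation \cite[Chapters 3, 6 and 8]{vdD}. There is a semialgebraic map $\eta\colon B\to T^n$, not necessarily continuous, with $F(c+\eta(c,w))=w$. Triangulate $B$ so that on each open simplex $\eta$ is continuous and each coordinate of $\eta$ is either identically zero or nowhere zero. The lift of $\eta$ to $[0,2\pi)^n$ is continuous on each open simplex, and therefore on the union of the open simplices of any one dimension. These unions are the successive differences of the skeleta. They are ENRs, and there are $\dim B+1=n-1+\dim\ws$ of them. Now apply Proposition \ref{prop:red}.
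\end{proof}

\subsection{Partially invertible kinematic maps}

Better bounds hold when a few inverse kinematic maps cover $\ws$. We need a version of the usual product inequality for covers that are not open.

\begin{lemma}\label{lem:circle}
If $X$ is covered by ENRs $Y_1,\dots,Y_k$, then $T^r\times X$ is covered by $k+r$ ENRs, each of which is a finite topological disjoint union of sets $K\times Y_i$ with $K\subseteq T^r$ contractible.
\end{lemma}
\begin{proof}
For $r=1$ choose distinct points $t_1,\dots,t_k\in T$. Take the $k$ sets $(T\setminus\{t_i\})\times Y_i$ and the set $\bigcup_i\{t_i\}\times Y_i$. For larger $r$ repeat this step.
\end{proof}

\begin{proposition}\label{prop:sheets}
Let $h\colon\ws\to T^n$ be continuous. Suppose that $\ws$ is covered by ENRs $Y_1,\dots,Y_k$, and that $F$ has sections $I_i\colon Y_i\to T^n$ homotopic to $h|Y_i$. Then $\cx(F)\le n+k$.
\end{proposition}
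\begin{proof}
Use $(h(w)-c,w)$ as coordinates on the query space and apply Lemma \ref{lem:circle}. On each piece $K\times Y_i$, both $h(w)-c$ and $I_i(w)-h(w)$ lift to $\RR^n$. The sum of the two lifts is a roadmap.
\end{proof}

\subsection{Lower bound of KKM type}

Suppose that the inverse kinematic solutions over a simplex of poses fall into separate families, and that each family is absent over one facet. Then the dimension of the simplex is added to the category of the torus.

\begin{theorem}\label{thm:kkm}
Let $\gamma\colon\Delta^k\to\ws$ be continuous. Suppose that the set
$$\{(c,x)\in T^n\times\Delta^k\mid F(c)=\gamma(x)\}$$
is a disjoint union of closed sets $S_0,\dots,S_k$ such that
\begin{enumerate}
\item each projection $S_j\to T^n$ is null-homotopic;
\item $x_j>0$ on $S_j$.
\end{enumerate}
Then every cover of $T^n\times\ws$ by arbitrary sets with roadmaps has at least $n+k+1$ members. In particular $\cx(F)\ge n+k+1$ and $\TC(F)\ge n+k+1$.
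\end{theorem}
\begin{proof}
Pull back such a cover to sets $\qs_1,\dots,\qs_m\subseteq T^n\times\Delta^k$ with roadmaps $\xi_i$. For $(c,x)\in\qs_i$ the point $(c+\xi_i,x)$ lies in exactly one $S_j$, and the index $j=j_i(c,x)$ is locally constant on $\qs_i$. By (1), the map $c+\xi_i$ lifts to $\RR^n$. Subtracting $\xi_i$ gives a continuous lift $v_i\colon\qs_i\to\RR^n$ of $c$.

By Lemma \ref{lem:ext}, the lift $v_i$ and the locally constant function $j_i$ extend to an open set $U_i\supseteq\qs_i$. By (2) we may shrink $U_i$ so that $x_{j_i}>0$ on it. Choose a partition of unity $\varphi_i$ with supports in the $U_i$, and define a self-map of $T^n\times\Delta^k$ by
$$g(c,x)=\Big(c-\sum_i\varphi_iv_i,\ \sum_i\varphi_ie_{j_i}\Big).$$
If $x_j=0$, then the $j$-th barycentric coordinate of $g(c,x)$ is zero. The linear homotopy therefore joins $g$ to the identity through maps that preserve $T^n\times\partial\Delta^k$. So $g$ has degree one and is surjective.

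Near a given point, choose a local lift $\tilde c$ of $c$. For each $i$, either $\varphi_i$ vanishes near the point, or $j_i$ and $\tilde c-v_i\in2\pi\ZZ^n$ are constant near it. There $g$ lifts to the map $\sum_i\varphi_i\,(\tilde c-v_i,e_{j_i})$, whose values lie in the convex hull of at most $m$ points of $\RR^n\times\Delta^k$. By compactness, the images of finitely many such convex hulls cover $T^n\times\Delta^k$. Hence $m-1\ge n+k$.
\end{proof}

The case $k=0$ is Pave\v si\'c's bound from \cite{P3} for maps defined on a torus. We use it in the following form.

\begin{corollary}\label{cor:finite}
If some fibre of $F$ is finite, then $\cx(F)$ and $\TC(F)$ are at least $n+1$.
\end{corollary}

\section{Examples and computations}

\subsection{Universal joint}

Here $\ws=S^2$ and
$$F(\theta_1,\theta_2)=(\cos\theta_1\cos\theta_2,\ \sin\theta_1\cos\theta_2,\ \sin\theta_2).$$

\begin{theorem}\label{thm:uj}
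The universal joint has $\cx(F)=\TC(F)=3$.
\end{theorem}
\begin{proof}
Corollary \ref{cor:finite} gives the lower bound. For a query $(c,w)$ choose $\xi_2\in[0,2\pi)$ so that $c_2+\xi_2$ is the latitude of $w$. If $w$ is not a pole, choose $\xi_1\in[0,2\pi)$ so that $c_1+\xi_1$ is its longitude. If $w$ is a pole, put $\xi_1=0$. In all cases $F(c+\xi)=w$.

The sets $Z_i=\{\xi_i=0\}$ are closed and semialgebraic, and $\xi_i$ is continuous on $Z_i$ and on its complement. The sets $Z_1\setminus Z_2$ and $Z_2\setminus Z_1$ are both closed in their union. Hence $\xi$ is continuous on each of the three differences of the closed filtration
$$\emptyset\subset Z_1\cap Z_2\subset Z_1\cup Z_2\subset T^2\times S^2.$$
This gives the upper bound.
\end{proof}

The argument for $\cx(F)\ge4$ in \cite[Section 4.3]{P1} needs a domain that contains a polar query and also approaches that query from two different directions. Such a domain need not exist. In the plan above, the open domain contains no polar query, and the other two approach a polar query $(c,w)$ only with longitude tending to $c_1$.

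\subsection{Triple-roll wrist}

Here $\ws=SO(3)$ and $F$ is the Euler angle map
$$F(\theta_1,\theta_2,\theta_3)=R_z(\theta_1)R_x(\theta_2)R_z(\theta_3).$$

\begin{theorem}\label{thm:wrist}
The triple-roll wrist has $\cx(F)=4$ and $\TC(F)=5$. The least number of disjoint ENRs with roadmaps that cover the query space is $5$.
\end{theorem}

By Theorem \ref{thm:dim}, Corollary \ref{cor:finite} and the remark on partitions in Section 2, it suffices to prove $\TC(F)\ge5$ and $\cx(F)\le4$. By Proposition \ref{prop:red} we may work on $B=T\times SO(3)$, where $(s,w)$ is the query with initial configuration $(0,s,0)$. We first describe the solutions over $B$.

Write $w=F(u,\beta,v)$ with $\beta\in[0,\pi]$. The conditions $\beta=0$ and $\beta=\pi$ define two tori $\Sigma_0,\Sigma_\pi\subset B$. Let $\Sigma$ be their union. Its complement $B^\circ\cong T^3\times(0,\pi)$ has coordinates $s,u,v,\beta$. Put $p=v+u$ near $\Sigma_0$ and $p=v-u$ near $\Sigma_\pi$. Then $s$, $p$ and $\zeta=e^{iu}\sin\beta$ are coordinates near either torus, and the torus is given by $\zeta=0$.

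Let $E=\{(s,w,\xi)\in B\times\RR^3\mid F((0,s,0)+\xi)=w\}$, so that roadmaps are partial sections of $E\to B$. Over $B^\circ$ this is a covering. Once real lifts of $s,u,v$ are chosen, its fibre $\Gamma$ consists of the vectors
$$[m,m',j]=(u+\pi m,\ b_j-s,\ v+\pi m'),\qquad m\equiv m'\equiv j\pmod 2,$$
where $b_j\in(j\pi,(j+1)\pi)$ is congruent to $\pm\beta$ modulo $2\pi$. For even $j$ we say that $[m,m',j]$ and $[m\pm1,m'\mp1,j-1]$ are \emph{neighbours at $\Sigma_0$}, and that $[m,m',j]$ and $[m\pm1,m'\pm1,j+1]$ are \emph{neighbours at $\Sigma_\pi$}. These relations do not depend on the lifts.

Let $L\to B$ be the pullback of the double cover $S^3\to SO(3)$ under the map $(s,w)\mapsto R_x(-s)w$. The unit quaternion
\begin{equation}\label{eq:quat}
e^{-\mathbf i s/2}\,e^{\mathbf k\xi_1/2}\,e^{\mathbf i(s+\xi_2)/2}\,e^{\mathbf k\xi_3/2}
\end{equation}
defines a map $E\to L$ over $B$. It maps $\Gamma$ onto the two-point fibre $\Lambda$ of $L$, and neighbours have the same image. By passing to neighbours we can reduce $j$ to $0$, and then change the even pair $(m,m')$ by multiples of $(2,2)$ and $(2,-2)$. This leaves at most two classes. Thus \emph{two elements of $\Gamma$ have the same image in $\Lambda$ exactly when they are joined by a chain of neighbours.}

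\begin{proof}[Proof that $\TC(F)\ge5$]
Suppose that $B$ is covered by four sets with roadmaps, and that one of them, $U$, is open. Then $U$ misses $\Sigma$. Indeed, $\xi_1\equiv u\pmod\pi$ on $U\cap B^\circ$, while $u$ takes every value in every neighbourhood of a point of $\Sigma$. So $s+\xi_2$ avoids $0\in T$ on $U$, and $s\colon U\to T$ is null-homotopic.

Let $x$ and $y$ be the generators of $H^1(T;\ZZ_2)$ and $H^1(SO(3);\ZZ_2)$. We have shown that $x$ vanishes on $U$. The class of $L$ is $x+y$. By \eqref{eq:quat} and Lemma \ref{lem:ext}, it vanishes on open neighbourhoods of the other three sets. It follows that $x(x+y)^3=0$. But $x(x+y)^3=xy^3\ne0$.
\end{proof}

\begin{proof}[Proof that $\cx(F)\le4$]
Following Schwarz \cite{S}, form the fourfold fibrewise join of $E$ over $B^\circ$. A section of it has the form $\sigma=\sum_{k=0}^3t_k\xi_k$, where the $t_k$ are a partition of unity and $\xi_k$ is a roadmap on $\{t_k>0\}$. The fibre $\Gamma*\Gamma*\Gamma*\Gamma$ is $2$-connected, and its third homotopy group is $M^{\otimes4}$, where $M=\widetilde H_0(\Gamma;\ZZ)$.

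Consider a section defined on $N\setminus\Sigma$, where $N$ is an open neighbourhood of $\Sigma$. Call it \emph{admissible} if there are sets $Z_0,\dots,Z_3$ with union $\Sigma$ such that each
$$\qs_k=Z_k\cup\{t_k\ge1/5\}$$
is locally closed and semialgebraic, and the restriction of $\xi_k$ to $\{t_k\ge1/5\}$ extends continuously to $\qs_k$.

It suffices to find an admissible section that agrees with a section over all of $B^\circ$ on $N'\setminus\Sigma$, for a smaller open neighbourhood $N'$. In that case the four sets $(\qs_k\cap N')\cup\{t_k>1/5\}$ cover $B$ and have roadmaps. They are ENRs, because near each of its points such a set is either open in $B$ or equal to $\qs_k$.

The only obstruction to finding this section over $B^\circ$ is the primary one \cite[Part III]{St},
$$o(\sigma)\in H^4_c(B^\circ;M^{\otimes4})\cong H_0(B^\circ;M^{\otimes4})=:G.$$
Here the coefficients are local, and $G$ is the group of coinvariants. The map $\Gamma\to\Lambda$ induces $M^{\otimes4}\to\widetilde H_0(\Lambda)^{\otimes4}=\ZZ$. The monodromy acts trivially on this copy of $\ZZ$, so we obtain a homomorphism $\phi\colon G\to\ZZ$.

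\smallskip\noindent
\emph{Step 1: an admissible section.}
Let $\chi\colon T\to[0,1]$ be continuous and semialgebraic, equal to $0$ near $0$ and to $1$ near $\pi$. On $N\setminus\Sigma$ put
$$x_s=\chi(s),\qquad x_p=\chi(p),\qquad x_u=\min\{1,\ |e^{iu}-1|/\sin\beta\}.$$
Arrange these numbers as $y_1\le y_2\le y_3$, put $y_0=0$ and $y_4=1$, and let $t_k=y_{k+1}-y_k$. On $\{t_k>0\}$, the set $K\subseteq\{s,p,u\}$ of indices of the $k$ smallest numbers is locally constant. The angles in $K$ differ from $\pi$, and we lift them to $(-\pi,\pi)$. The other angles differ from $0$, and we lift them to $(0,2\pi)$. With these lifts put
$$\xi_k=(\tilde u,\ \beta-\tilde s,\ \tilde p\mp\tilde u),$$
where the upper sign is used near $\Sigma_0$ and the lower one near $\Sigma_\pi$. This defines a section $\sigma$.

Split $\{t_k\ge1/5\}$ into the part $V_k$ where $u\in K$ and the part $V_k'$ where $u\notin K$. Let
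$$Z_k=\Sigma\cap\big(\overline{V_k}\setminus\overline{V'_k}\big).$$
Near a point of $Z_k$ the set $\qs_k$ coincides with $\overline{V_k}$, so $\qs_k$ is locally closed. On $V_k$ we have $|e^{iu}-1|<\sin\beta$, so $\tilde u$ tends to $0$ at $\Sigma$. Because the gap $t_k$ is at least $1/5$, the set $K$ remains locally constant on $\overline{V_k}$, and $\tilde s,\tilde p$ extend continuously to it. Hence so does $\xi_k$.

To see that the $Z_k$ cover $\Sigma$, let $g_0,g_1,g_2$ be the lengths, from left to right, of the intervals into which $x_s$ and $x_p$ divide $[0,1]$. At a given point of $\Sigma$ take the largest $k$ with $g_k\ge1/5$. If we approach the point with $u=0$ and with $s,p$ fixed, then $t_{k+1}=g_k$, so the point lies in $\overline{V_{k+1}}$. It does not lie in $\overline{V'_{k+1}}$, because $V_3'$ is empty, and $t_{k+1}\le g_{k+1}$ on $V'_{k+1}$ when $k\le1$. So $\sigma$ is admissible.

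\smallskip\noindent
\emph{Step 2: $\phi(o(\sigma))=0$.}
The fourfold join of $L$ is the sphere bundle of $\lambda^{\oplus4}$, where $\lambda$ is the real line bundle associated with $L$. By naturality, $\phi(o(\sigma))$ is the obstruction for the image of $\sigma$ in this sphere bundle.

By \eqref{eq:quat}, the image of $\xi_k$ in $L$ does not depend on the lift of $u$, and for given lifts of $s$ and $p$ it extends continuously across $\Sigma$. We may therefore replace $x_u$ by $\tau x_u$ and let $\tau$ decrease from $1$ to $0$. This deforms the image of $\sigma$ into a section that extends across $\Sigma$. Consequently $\phi(o(\sigma))$ is the Euler number of $\lambda^{\oplus4}$ over $B$. This number is zero, because $\lambda$ is pulled back from the three-dimensional space $SO(3)$.

\smallskip\noindent
\emph{Step 3: changing the obstruction.}
Consider an element
\begin{equation}\label{eq:tensor}
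e=(\gamma_0-\gamma_0')\otimes\dots\otimes(\gamma_3-\gamma_3')\in M^{\otimes4},\qquad\gamma_k\ne\gamma_k',
\end{equation}
in which $\gamma_l$ and $\gamma_l'$ are neighbours for some $l$. We show that $\sigma$ can be changed near a single point of $\Sigma$ so that it stays admissible and $o(\sigma)$ changes by the class of $e$, with either sign.

Where $x_s=x_p=1$ we have $t_2=t_3=0$, and where $x_s=x_p=0$ we have $t_0=t_1=0$. So on the torus at which $\gamma_l,\gamma_l'$ are neighbours there is a nonempty open set of points near which $t_l$ vanishes and $x_s=x_p\in\{0,1\}$. Choose such a point $z=(s_0,p_0)$, and use the coordinates $(\sin(s-s_0),\sin(p-p_0),\zeta)\in\RR^2\times\CC$ near it.

In the unit sphere of $\RR^2\times\CC$ consider the arc $\{(0,0,e^{iu})\mid\pi/2\le u\le3\pi/2\}$, with endpoints $d_\pm=(0,0,\pm i)$. Let $D$ be a thin closed semialgebraic $3$-ball in the sphere that contains the arc in its interior. For small $r_0$ we have $x_u=1$ on the cone $\{rd\mid 0<r\le2r_0,\ d\in D\}$. The covering is trivial over this cone, and $\sigma$ is a constant vertex $*$ there, which is not in the $l$-th factor of the join.

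The indices $m$ of two neighbours differ by one. Name the neighbours so that $\gamma_l$ has the larger index. The rays through $d_+$ and $d_-$ have $u=\pi/2$ and $u=3\pi/2$. The definition of neighbours now gives
\begin{equation}\label{eq:limit}
\lim_{r\to0,\ d\to d_+}\gamma_l(rd)=\lim_{r\to0,\ d\to d_-}\gamma_l'(rd)\quad\text{in }\RR^3.
\end{equation}

The class $\pm e$ is represented by the $3$-sphere $\{\gamma_0,\gamma_0'\}*\dots*\{\gamma_3,\gamma_3'\}$. Join $*$ by an edge to a vertex of this sphere that lies neither in the $l$-th factor nor in the factor of $*$. Define a semialgebraic map $f\colon(D,\partial D)\to(\Gamma^{*4},*)$ as follows. A collar of $\partial D$ is mapped onto the edge. The remaining open ball is mapped homeomorphically onto the sphere minus the chosen vertex, with $f(d_+)=\gamma_l$ and $f(d_-)=\gamma_l'$. Both orientations are possible.

For $0<r\le r_0$ obtain $f_r$ from $f$ by replacing its join coordinate $t_l$ with
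$$\max\{0,\ 1-(1-t_l)r_0/r\}$$
and rescaling the other three coordinates proportionally. Then $f_{r_0}=f$ and $f_r(\partial D)=*$. Redefine $\sigma(rd)=f_r(d)$ for $r\le r_0$. The new section is continuous outside the interior of the $4$-cell $\{rd\mid r_0\le r\le2r_0,\ d\in D\}$, and on the boundary of this cell it represents $\pm e$. The obstruction of its restriction to a small neighbourhood of $\Sigma$ is therefore $o(\sigma)\pm[e]$.

The new section is admissible. To see this, add $z$ to $Z_l$ and remove it from the other sets $Z_k$. Nothing has changed near the other points of $\Sigma$. Near $z$, the set $\qs_l$ is closed and consists of $z$ and two horns, along which $d$ tends to $d_+$ and to $d_-$ respectively. The roadmap $\xi_l$ equals $\gamma_l$ on the first horn and $\gamma_l'$ on the second. By \eqref{eq:limit} it extends continuously to $z$.

\smallskip\noindent
\emph{Step 4: conclusion.}
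The kernel of the surjection $M\to\widetilde H_0(\Lambda)$ is generated by differences of neighbours. Hence the kernel of $\phi$ is generated by the classes of the elements \eqref{eq:tensor}. By Step 2, $o(\sigma)$ is a finite sum of such classes. Applying Step 3 at finitely many distinct points gives an admissible section with zero obstruction.
\end{proof}

\subsection{Arms of maximal complexity}\label{subsec:max}

We use arms whose joints form three consecutive groups, with parallel axes within each group. Let $r_1,r_2,r_3$ be the unit directions of the axes when all angles are zero, with $r_2$ parallel to neither $r_1$ nor $r_3$. Let $\alpha_i$ be the sum of the angles in the $i$-th group. The end-effector is then rotated by
$$R=R_{r_1}(\alpha_1)R_{r_2}(\alpha_2)R_{r_3}(\alpha_3),$$
and the current directions of the axes are $n_1=r_1$, $n_2=R_{r_1}(\alpha_1)r_2$ and $n_3=Rr_3$.

Consecutive axes of the $i$-th group are joined by a link of fixed length perpendicular to $n_i$. Let $v_i$ be the sum of these link vectors. We join the first group to the second by the vector $a\,n_1\times n_2+d\,n_2$, where $a$ and $d$ are constants. The last axis of the second group meets the first axis of the third. The tip of the arm, which lies on the last axis, has position
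\begin{equation}\label{eq:pos}
v_1+v_2+v_3+a\,n_1\times n_2+d\,n_2.
\end{equation}
A pose is given by $R$ and this position. A configuration is given by $\alpha_1,\alpha_2,\alpha_3$ and the directions of the links, which can be chosen independently.

If $Rr_3\ne\pm r_1$, the triples $(\alpha_1,\alpha_2,\alpha_3)$ that produce $R$ correspond to the unit vectors $n_2$ with $n_2\cdot r_1=r_2\cdot r_1$ and $n_2\cdot Rr_3=r_2\cdot r_3$. There are at most two of them, and they are mirror images in the plane spanned by $r_1$ and $Rr_3$.

\begin{theorem}\label{thm:max}
For every $n\ge6$ there is a serial arm with $n$ revolute joints and $\cx(F)=\TC(F)=n+5$. No arm with $n$ revolute joints has a larger value of either invariant.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:dim}, it suffices to find an arm that satisfies the hypotheses of Theorem \ref{thm:kkm} with $k=4$.

\smallskip\noindent
\emph{Step 1: linear algebra.}
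Put
$$r_1=\frac{(4,\sqrt7,3)}{\sqrt{32}},\qquad r_2=\frac{(3,0,4)}5,\qquad r_3=\frac{(4,-\sqrt7,3)}{\sqrt{32}},$$
and $(m_1,m_2,m_3)=(16,-25,16)$. Let $P_i$ be the orthogonal projection onto $r_i^\perp$. Then
$$m_1P_1+m_2P_2+m_3P_3=\mathrm{diag}(0,0,14).$$
For $g=(x,y,0)$ in the kernel $H$ of this matrix,
$$|P_2g|^2=\tfrac{16}{25}x^2+y^2,\qquad |P_3g|^2=\tfrac{25}{32}|P_2g|^2+\tfrac{\sqrt7}4xy .$$
Let $f=(10,4,0)$, $f'=(5,8,0)$ and $L_i=|m_iP_if|$. Then $\sum L_i^2/m_i=0$. For $g\in H$, the equations
\begin{equation}\label{eq:conics}
|m_2P_2g|=L_2,\qquad|m_3P_3g|=L_3
\end{equation}
are equivalent to $(\frac45x+y)^2=144$ and $(\frac45x-y)^2=16$. They have exactly four solutions $\pm f,\pm f'$, and all four are nondegenerate.

On triples of vectors consider the quadratic form $\Phi(v)=\sum|v_i|^2/m_i$. The triples with $v_i\perp r_i$ and $\sum v_i=0$ form a three-dimensional space $V$. It contains the plane of triples $v(g)=(m_iP_ig)_i$ with $g\in H$. This plane is $\Phi$-orthogonal to $V$, since $\sum v_i\cdot P_ig=g\cdot\sum v_i=0$. The unit vector $\nu=(3,0,-4)/5$ is perpendicular to $r_1$ and $r_3$. So $v^*=\sqrt8\,(\nu,0,-\nu)$ lies in $V$, and $\Phi(v^*)=1$. Thus every element of $V$ can be written uniquely as $v(g)+\omega v^*$, and
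\begin{equation}\label{eq:square}
\Phi(v(g)+\omega v^*)=\omega^2.
\end{equation}

\smallskip\noindent
\emph{Step 2: the arm.}
Take groups of $n-4$, $2$ and $2$ joints, with directions $r_1,r_2,r_3$. For small $\varepsilon\ge0$ let the $n-5$ links of the first group have equal lengths with sum $(L_1^2-16\varepsilon)^{1/2}$. Let the other two links have lengths $L_2$ and $L_3$. Put $d=0$ and $a=\varepsilon a_0$, where $a_0$ is a constant chosen in Step 4.

Let $(t,p)$ range over a fixed compact subset of $\RR\times\RR^3$. Let $w_\varepsilon(t,p)$ be the pose with position $\varepsilon p$ and rotation $R_{r_2}(\tau)$, where $\tau=5\varepsilon t/(48\sqrt7)$. Write $r_3^\tau=R_{r_2}(\tau)r_3$. In a configuration with this pose, $n_2$ is either $r_2$ or its mirror image in the plane of $r_1$ and $r_3^\tau$. These two vectors differ, because $r_2\cdot\nu\ne0$. In the second case we reflect all link vectors in that plane. In the two cases \eqref{eq:pos} then becomes
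\begin{equation}\label{eq:closure}
v_1\perp r_1,\quad v_2\perp r_2,\quad v_3\perp r_3^\tau,\qquad v_1+v_2+v_3=\varepsilon p^\pm+O(\varepsilon^2).
\end{equation}
Here the error term is a smooth function of $(\varepsilon,t,p)$, and
$$p^+=p-a_0\,r_1\times r_2,\qquad p^-=\varrho p+a_0\,r_1\times r_2,$$
with $\varrho$ the reflection in $\nu^\perp$. The lengths must satisfy $|v_2|=L_2$, $|v_3|=L_3$ and $|v_1|^2\le L_1^2-16\varepsilon$. Given the first two conditions, the third is equivalent to
\begin{equation}\label{eq:reach}
\Phi(v)+\varepsilon\le0.
\end{equation}
Conversely, every solution with equality in \eqref{eq:reach} comes from a configuration in which the links of the first group are aligned.

For $\varepsilon=0$, conditions \eqref{eq:square} and \eqref{eq:reach} force $\omega=0$ and $|v_1|=L_1$. By \eqref{eq:conics}, $v=v(g_0)$ with $g_0\in\{\pm f,\pm f'\}$. So exactly eight configurations have the pose $w_0$, one for each $g_0$ and each choice of $n_2$. Choose small disjoint closed balls around them in $T^n$. By compactness, for small $\varepsilon$ all configurations with a pose $w_\varepsilon(t,p)$ lie in these balls.

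\smallskip\noindent
\emph{Step 3: which balls contain solutions.}
Fix $g_0$ and one of the two cases. The solutions of the linear system \eqref{eq:closure} have a smooth parametrization $v=v(g)+\omega v^*+O(\varepsilon)$ by $(g,\omega)\in H\times\RR$. Since $g_0$ is a nondegenerate solution of \eqref{eq:conics}, the equations $|v_2|=L_2$ and $|v_3|=L_3$ determine $g$ near $g_0$ as a smooth function of the other variables, with $g=g_0+O(|\omega|+\varepsilon)$.

Define $P_i^\tau$ and $v^\tau(g)$ as before, with $r_3^\tau$ in place of $r_3$. Completing the square gives
$$\Phi(v)=\Phi(v-v^\tau(g))+2g\cdot\sum v_i-\sum m_i|P_i^\tau g|^2 .$$
The first term is $\omega^2+O(\varepsilon|\omega|+\varepsilon^2)$. For $g=(x,y,0)$, the last sum vanishes at $\tau=0$, and its derivative there is
$$-32\,(g\cdot r_3)\,\big(g\cdot(r_2\times r_3)\big)=-\tfrac{\sqrt7}5(16x^2-7y^2).$$
The form $16x^2-7y^2$ equals $48\cdot31$ at $\pm f$ and $-48$ at $\pm f'$. Hence
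\begin{equation}\label{eq:fold}
\Phi(v)+\varepsilon=\omega^2+\varepsilon\,\ell(t,p)+O(\varepsilon|\omega|+\varepsilon^2),
\end{equation}
where $\ell$ is an affine function attached to the ball. With $X^\pm=2f\cdot p^\pm$ and $Y^\pm=2f'\cdot p^\pm$, the eight functions are
$$1+31t\pm X^+,\qquad1+31t\pm X^-,\qquad1-t\pm Y^+,\qquad1-t\pm Y^-.$$

Fix $\delta>0$ and let $\varepsilon>0$ be small. If $\ell\ge\delta$, then \eqref{eq:fold} is positive, so the ball contains no solution. If $\ell\le-\delta$, then \eqref{eq:fold} is negative at $\omega=0$ and positive at a fixed small $\omega\ne0$. It therefore has a zero, and $w_\varepsilon(t,p)\in\ws$.

\smallskip\noindent
\emph{Step 4: the simplex.}
We have $2f'-f=(0,12,0)$, and $\varrho$ preserves the second coordinate. The second coordinate of $r_1\times r_2$ is not zero. So we can choose $a_0$ such that, for all $p$,
\begin{equation}\label{eq:relation}
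(2Y^+-X^+)-(2Y^--X^-)=116.
\end{equation}
Since $H+\varrho H=\RR^3$, every solution $(X^\pm,Y^\pm)$ of \eqref{eq:relation} comes from a unique $p$.

At every point $(t,p)$, one of the eight functions is negative. Otherwise $|X^\pm|\le1+31t$ and $|Y^\pm|\le1-t$. Then $t\le1$, and the left side of \eqref{eq:relation} is at most $6+58t\le64$.

Divide the functions into five classes, and choose five points, as in the following table. Each row satisfies \eqref{eq:relation}.
$$
\begin{array}{c|c|rrrrr}
j&\text{class }j&t&X^+&X^-&Y^+&Y^-\\\hline
1&1+31t+X^+&0&-116&0&0&0\\
2&1+31t-X^-&0&0&116&0&0\\
3&1-t-Y^+&0&0&0&58&0\\
4&1-t+Y^-&0&0&0&0&-58\\
0&\text{the other four}&2&-62&62&-2&2
\end{array}
$$
At the $j$-th point, all functions outside class $j$ are at least $1$. Map $\Delta^4$ affinely to the $(t,p)$-space by sending $e_j$ to the $j$-th point. Then the functions of class $j$ are at least $1$ on the facet $x_j=0$. By compactness, the minimum of the eight functions is at most $-\delta$ on all of $\Delta^4$, for some $\delta\in(0,1)$.

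Compose this affine map with $w_\varepsilon$, for a small $\varepsilon>0$. By Step 3 we obtain a map $\gamma\colon\Delta^4\to\ws$. Let $S_j$ consist of the solutions $(c,x)$ of $F(c)=\gamma(x)$ for which $c$ lies in a ball of class $j$. These sets are closed and disjoint, and their projections to $T^n$ are null-homotopic. By Step 3, $x_j>0$ on $S_j$. Theorem \ref{thm:kkm} gives the lower bound $n+5$.
\end{proof}

\subsection{6-DOF arms}

\begin{theorem}\label{thm:6dof}
Every 6-DOF arm satisfies $7\le\cx(F)\le11$. Each of the numbers $7,8,9,10,11$ is the complexity of some 6-DOF arm.
\end{theorem}
\begin{proof}
The working space has interior points in $SE(3)$. By Sard's theorem it contains a regular value, and the fibre over that value is finite. The two bounds follow from Corollary \ref{cor:finite} and Theorem \ref{thm:dim}. Theorem \ref{thm:max} gives a six-joint arm of complexity $11$, and Theorem \ref{thm:dim} shows that its working space has dimension $6$.

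\smallskip\noindent
\emph{Complexity $7$.}
Take a vertical first axis. Attach to it, at distance $4$, a planar arm with two joints and links of lengths $2$ and $1$, which moves in a plane containing that axis. The positions of its tip form a solid of revolution $P$ that misses the axis. A fixed choice of elbow gives a continuous inverse kinematic map $I\colon P\to T^3$.

Place a triple-roll wrist at the tip. Then $\ws\cong P\times SO(3)$, where the second coordinate is the rotation that the wrist must produce when the first three joints are at $I(p)$. Using $I(p)-(c_1,c_2,c_3)$ as the first coordinate, we identify the query space with $T^3\times\big(P\times T^3\times SO(3)\big)$. By Theorem \ref{thm:wrist}, the second factor is covered by four ENRs with roadmaps for the wrist. Lemma \ref{lem:circle} gives seven ENRs on which, in addition, the first coordinate lifts to $\RR^3$. So $\cx(F)=7$.

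\smallskip\noindent
\emph{A family for the remaining values.}
In the setting of Section \ref{subsec:max} take groups of $3$, $1$ and $2$ joints. Let $r_1$ be vertical, let $r_2$ be horizontal, and let $r_3$ make an angle $\pi/4$ with $r_2$. The two links of the first group have lengths $(\rho_2\pm\rho_1)/2$, so that $v_1$ ranges over the horizontal annulus $\rho_1\le|v_1|\le\rho_2$. We have $v_2=0$, and we take $|v_3|=\sqrt2$.

For a given pose, let $\beta$ be the angle between $r_1$ and $n_3$, and let $z$ be the height of the tip. The pair $(\beta,z)$ must lie in the disc
$$\Omega=\{\pi/4\le\beta\le3\pi/4,\ |z|\le\sqrt2\sin\beta\}.$$
Use the horizontal frame $b_1=r_1\times n_3/\sin\beta$, $b_2=r_1\times b_1$. The possible values of $n_2$ and $v_3$ are
$$n_2=\frac{\eta_1\lambda}2\,b_1-\frac{b_2}{\sqrt2\sin\beta},\qquad v_3=\eta_2\mu\,b_1+z\,(r_1+\cot\beta\;b_2),$$
where $\eta=(\eta_1,\eta_2)$ is a pair of signs and
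$$\lambda=(4-2/\sin^2\beta)^{1/2},\qquad\mu=(2-z^2/\sin^2\beta)^{1/2}.$$
Both $\lambda$ and $\mu$ range over $[0,\sqrt2]$.

Substitute these values in \eqref{eq:pos} and solve for $v_1$. In the frame $b_1,b_2$ we get
$$v_1=q-o_\eta,\qquad o_\eta=\eta_1\lambda\kappa+\eta_2\mu\,(1,0),\qquad\kappa=(d/2,a/2).$$
Here $q=(x,y)$ is the horizontal position of the tip, translated by a vector that depends only on $(\beta,z)$. So $\ws$ is the union of the four closed semialgebraic sets
$$\ws_\eta=\{(\beta,z)\in\Omega,\ \rho_1\le|q-o_\eta|\le\rho_2\},$$
and it has dimension $6$. A fixed choice of elbow in the first group gives a section $I_\eta$ on $\ws_\eta$.

In all the examples below, $|o_\eta|<\rho_1$ on the whole of $\Omega$. We claim that the $I_\eta$ are then homotopic to restrictions of one map $h\colon\ws\to T^6$. As coordinates on $T^6$ use the azimuths of the two links of the first group, together with $\alpha_1,\alpha_2,\alpha_3,\theta_5$.
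\begin{itemize}
\item For the first two coordinates of $h$ take the azimuth of $xb_1+yb_2$. This vector is joined to $v_1$ by a segment that avoids $0$. The azimuths of the links differ from that of $v_1$ by continuous functions of $|v_1|$.
\item The last four coordinates of $I_\eta$ are defined and continuous on all of $\ws$. For $h$ take those with $\eta=(+,+)$. The others differ from them by functions of $(\beta,z)$ alone, and $\Omega$ is contractible.
\end{itemize}
This proves the claim, so Proposition \ref{prop:sheets} applies.

For the lower bounds we use poses with $\lambda=\mu=1$. Near such a pose $x,y,\lambda,\mu$ can be varied independently, and different $\eta$ give different configurations. Suppose that the sets $\ws_\eta$ containing the pose are described nearby by $k$ inequalities $f_0\ge0,\dots,f_{k-1}\ge0$, one for each set, where coinciding sets share an inequality. Suppose also that the $f_j$ vanish at the pose and have independent differentials. Then the fibre over the pose is finite. For small $\delta>0$, choose a small simplex of poses $\gamma\colon\Delta^{k-1}\to SE(3)$ with $f_j\circ\gamma=\delta(x_j-1/k)$. It lies in $\ws$, since some $x_j$ is at least $1/k$. Sort the solutions according to the inequality that belongs to their signs $\eta$. They lie near the finite fibre, so the hypotheses of Theorem \ref{thm:kkm} hold, and $\cx(F)\ge6+k$.

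\smallskip\noindent
\emph{Complexity $8$.}
Take $\kappa=0$, $\rho_1=3$ and $\rho_2=10$. The sets $\ws_{++}$ and $\ws_{+-}$ cover $\ws$, so $\cx(F)\le8$. At $q=(0,\sqrt{99})$ the two functions $100-(x\pm\mu)^2-y^2$ vanish and have independent differentials. So $\cx(F)=8$.

\smallskip\noindent
\emph{Complexity $9$.}
Take $\kappa=(1,0)$, $\rho_1=3$ and $\rho_2=10$. The pose with $q=(1,\sqrt{99})$ is not in $\ws_{--}$. For the other three pairs $\eta$, the function $100-|q-o_\eta|^2$ vanishes there. The gradients of these functions with respect to $(x,\lambda,\mu)$ are twice the vectors $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$, which are independent. So $\cx(F)\ge9$.

For the upper bound let $Y_1=\ws_{+-}$. Its complement in $\ws$ is the disjoint union of two open sets: the inner part $|q-o_{+-}|<3$ and the outer part $|q-o_{+-}|>10$. On this complement $\max\{\lambda,\mu\}>0$, since otherwise the four centres $o_\eta$ coincide.

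The centres lie on the first coordinate axis, at mutual distances less than $6$. So a pose in the inner part belongs to $\ws_\eta$ for every centre $o_\eta$ farthest from $q$. A pose in the outer part belongs to $\ws_\eta$ for every centre nearest to $q$. This gives the following valid choices of $\eta$:
$$
\begin{array}{c|l|l}
&\text{inner part}&\text{outer part}\\\hline
Y_2&x\le0:\ \eta=(+,+)&\pm x\ge\max\{\lambda,\mu\}:\ \eta=(\pm,\pm)\\
Y_3&x>0:\ \eta=(-,-)&|x|<\max\{\lambda,\mu\}:\ \eta=(-,+)
\end{array}
$$
The sets $Y_2$ and $Y_3$ are locally closed and semialgebraic, and $\eta$ is locally constant on each of them. Proposition \ref{prop:sheets} gives $\cx(F)=9$.

\smallskip\noindent
\emph{Complexity $10$.}
Take $\kappa=(2,1)$, $\rho_1^2=34$ and $\rho_2^2=50$. Then $|o_\eta|^2\le20$, and the four sets $\ws_\eta$ give $\cx(F)\le10$. We have
$$|q-o_\eta|^2=(x^2+y^2+5\lambda^2+\mu^2)-2\eta_1\lambda(2x+y)-2\eta_2\mu x+4\eta_1\eta_2\lambda\mu .$$
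At $(x,y,\lambda,\mu)=(2,-6,1,1)$ this equals $34$ for $\eta=(-,+)$ and $50$ for the other three pairs. The gradients of $x^2+y^2+5\lambda^2+\mu^2$, $\lambda(2x+y)$, $\mu x$ and $\lambda\mu$ at this point are
$$(4,-12,10,2),\qquad(2,1,-2,0),\qquad(1,0,0,2),\qquad(0,0,1,1).$$
The last three are independent and perpendicular to $(-2,2,-1,1)$, while the first is not perpendicular to it. Hence the four functions $|q-o_\eta|^2$ have independent differentials, and $\cx(F)=10$.
\end{proof}

\section{Conclusion}

The three spatial examples of \cite{P1} now have exact answers. The universal joint has complexity $3$, the triple-roll wrist has complexity $4$, and the complexities of 6-DOF arms are the integers from $7$ to $11$.

The examples also separate two kinds of singularities. Gimbal lock does not raise $\cx(F)$ above $n+1$ in the universal joint or in the wrist, although the wrist needs overlapping domains to reach that value. Singularities at which inverse kinematic solutions cease to exist can raise it by as much as four, which is the largest possible increase.

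We have not given a formula for the complexity of an individual 6-DOF arm in terms of its Denavit--Hartenberg parameters. Nor have we found the least complexity of an arm with more than six joints and a six-dimensional working space. Such an arm need not have a finite fibre, so Corollary \ref{cor:finite} may not apply to it.

\end{document}
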